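\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}^d}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}^u_p}
\newcommand{\T}{\mathcal{T}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\sep}{\;\middle|\;}
\newcommand{\sa}{\mathbf{a}}
\newcommand{\sB}{\mathbf{b}}
\newcommand{\se}{\mathbf{e}}
\newcommand{\sn}{\mathbf{n}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{On the Truncation Property of Morrey Smoothness Spaces}
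\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} We determine all Besov-Morrey spaces $\mathcal{N}^s_{u,p,q}(\R)$, Besov-type spaces $B^{s,\frac1p-\frac1u}_{p,q}(\R)$ and Triebel-Lizorkin-Morrey spaces $\mathcal{E}^s_{u,p,q}(\R)$, $0<p\le u<\infty$, $0<q\le\infty$, $s\in\mathbb{R}$, on which $f\mapsto\abs f$ is bounded. Apart from the Morrey spaces contained in these scales, the answer is $\sigma_p<s<1+\min\{\frac1p,\frac du\}$, where $\sigma_p$ has to be replaced by $\sigma_{p,q}$ for the last scale. This settles the truncation problem addressed by a conjecture of Haroske and Triebel, including all limiting cases. The upper bound for $s$ obeys their slope rules, but for $p<1$ the lower one does not. The result also completes the picture for the classical spaces $F^s_{p,q}(\R)$. The proofs compare the behavior of $f$ and $\abs f$ under dilations.

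\section{Introduction and Main Results}

Three scales are in common use for measuring smoothness on the basis of Morrey spaces $\M(\R)$. These are the Besov-Morrey spaces $\mathcal N^s_{u,p,q}(\R)$ of Kozono and Yamazaki~\cite{KoYa}, the Triebel-Lizorkin-Morrey spaces $\mathcal E^s_{u,p,q}(\R)$ of Tang and Xu~\cite{TangXu}, and the Besov-type spaces $B^{s,\tau}_{p,q}(\R)$, for which we refer to~\cite{ysy}. Throughout,
$$
0<p\le u<\infty,\qquad 0<q\le\infty,\qquad s\in\mathbb R,\qquad \tau:=\frac1p-\frac1u .
$$
The choice $u=p$ leads back to $B^s_{p,q}(\R)$ and $F^s_{p,q}(\R)$. Such a space $A$ is said to have the \emph{truncation property} if $A\subset L_1^\loc(\R)$ and
$$
\norm{\,\abs f\sep A}\lesssim\norm{f\sep A}\qquad\text{for all real-valued } f\in A .
$$
Equivalently, one may consider $f\mapsto\max\{f,0\}$.

For the classical spaces this property was studied by Bourdaud and Meyer~\cite{BouMey}, Oswald~\cite{Os} and Triebel~\cite[Ch.~25]{Tr01}; see also \cite[Ch.~5.4.1]{RS} and \cite{Tr23}. For $B^s_{p,q}(\R)$ it holds if
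\begin{equation}\label{eq:classical}
\sigma_p<s<1+\frac1p .
\end{equation}
The known sufficient conditions for $F^s_{p,q}(\R)$ carry extra restrictions. Even for $p,q\ge1$, the case $p=s=1$ is left out in \cite[Thm.~25.8]{Tr01}.

The closest earlier work for $p<u$ is due to Hovemann~\cite{Ho21}. He treated $\mathcal N^s_{u,p,q}(\R)$ and $\mathcal E^s_{u,p,q}(\R)$ with $p,q\ge1$ and found the critical line $s=1+\min\{\frac1p,\frac du\}$. However, for $d>1$ and $s\ge1$ his positive results require $\frac1p-\frac1u>1-\frac1d$. In particular, they do not apply there if $p\ge2$. Some limiting cases were excluded as well. One obstacle is that the Fubini property, which reduces the classical problem to $d=1$, fails for most spaces with $p<u$.

Haroske and Triebel~\cite{HT} observed that many conditions for Morrey smoothness spaces arise from the classical ones if the slopes $d$ and $1$ in the $(\frac1p,s)$-diagram are replaced by $\frac{dp}u$ and $\min\{\frac{dp}u,1\}$. These \emph{slope rules} turn \eqref{eq:classical} into
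\begin{equation}\label{eq:slope}
\frac pu\,\sigma_p<s<1+\min\Big\{\frac1p,\frac du\Big\},
\end{equation}
and the left-hand side is indeed the borderline for the inclusion in $L_1^\loc(\R)$. The range of the truncation property for $\mathcal N^s_{u,p,q}(\R)$ and $B^{s,\tau}_{p,q}(\R)$, with all $0<p<\infty$ and $0<q\le\infty$, is the subject of \cite[Conjecture~5.33]{HT}. A counterpart for the $F$-scale is expected there at least for $p,q\ge1$. Our main result gives the answer for all parameters.

\begin{theorem}\label{thm:main}
Let $0<p\le u<\infty$, $0<q\le\infty$, $s\in\mathbb R$ and $\tau=\frac1p-\frac1u$. Let $A$ be one of the spaces $\mathcal N^s_{u,p,q}(\R)$, $B^{s,\tau}_{p,q}(\R)$ or $\mathcal E^s_{u,p,q}(\R)$. Put $\sigma(A):=\sigma_p$ in the first two cases and $\sigma(A):=\sigma_{p,q}$ in the third. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $A$ has the truncation property.
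\item[(ii)] We have $\abs f\in A$ for every real-valued $f\in A\cap L_1^\loc(\R)$.
\item[(iii)] Either
\begin{equation}\label{eq:range}
\sigma(A)<s<1+\min\Big\{\frac1p,\frac du\Big\},
\end{equation}
or $A$ is one of $\mathcal E^0_{u,p,2}(\R)$ with $p>1$, $B^{0,\tau}_{2,2}(\R)$ and $\mathcal N^0_{2,2,2}(\R)$.
\end{enumerate}
\end{theorem}

The three exceptional spaces in (iii) are just $\M(\R)$, $\mathcal M^u_2(\R)$ and $L_2(\R)$. For $p\ge1$ (and $q\ge1$ in the last scale) the range \eqref{eq:slope} is confirmed, and the additional assumptions of \cite{Ho21} are not needed. For $p<1$ and $p<u$ the lower bound in \eqref{eq:slope} is wrong, as the correct one does not depend on $u$. For instance, if $\frac12<s\le1$, then $\mathcal N^s_{2,\frac12,q}(\mathbb R)$ satisfies \eqref{eq:slope} and consists of H\"older continuous functions, but it is not closed under $f\mapsto\abs f$.

For $u=p$ we obtain the following classification.

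\begin{corollary}\label{cor:main}
Let $0<p<\infty$, $0<q\le\infty$ and $s\in\mathbb R$. Then $F^s_{p,q}(\R)$ has the truncation property if and only if
$$
\sigma_{p,q}<s<1+\frac1p\qquad\text{or}\qquad s=0,\ q=2,\ p>1 .
$$
The space $B^s_{p,q}(\R)$ has it if and only if \eqref{eq:classical} holds or $s=0$ and $p=q=2$.
\end{corollary}

The statement on Besov spaces is essentially known~\cite{Tr01,Tr23}. For $F^s_{p,q}(\R)$, the absence of exceptional values inside the range and the necessity of $s>\sigma_q$ are new to our knowledge. The Hardy-Sobolev space $F^1_{1,2}(\R)$ can also be handled through pointwise descriptions as in~\cite{KoSa}.

Our starting point is the recent analysis of the dilations $D_\lambda f=f(\lambda\,\cdot)$ on $\mathcal E^s_{u,p,q}(\R)$ by Hovemann and Weimar~\cite{HW}, which builds on Schneider and Vyb\'iral~\cite{SchVy}. There the critical smoothness $\sigma_p$ comes from the $\log_2\lambda$ intermediate frequency blocks of $D_\lambda f$. They are estimated from above by a local $L_p$-inequality \cite[Thm.~2.4]{HW}, and from below by dilating a non-negative bump \cite[Prop.~3.5]{HW}. This is relevant for truncations because $\abs{D_\lambda\psi}=D_\lambda\abs\psi$: a dilated wavelet occupies a single level, whereas its modulus occupies all intermediate ones. For $p<u$ a single bump does not detect $\sigma_p$, so we repeat it periodically. The positive part of Theorem~\ref{thm:main} requires a new ingredient, which replaces both the Fubini property and Hardy's inequality. We show that the cubes on which $\abs f$ is less regular than $f$ are organized in trees, and that magnification by $2^h$ along these trees gains the factor $2^{-h(1+\min\{1/p,d/u\})}$.

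Section~\ref{sec:prelim} provides the tools concerning wavelets, oscillations and polynomials. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}: after two reductions in Section~\ref{sec:reduction}, we derive upper bounds in Section~\ref{sec:upper} and lower bounds in Section~\ref{sec:lower}, and combine them in Section~\ref{sec:proofs}. Section~\ref{sec:heights} extends the result to truncations at arbitrary heights and to further composition operators.

\medskip
\noindent\textbf{Notation.} We put $\sigma_p:=d\max\{0,\frac1p-1\}$, $\sigma_{p,q}:=\max\{\sigma_p,\sigma_q\}$ and $\mu:=\min\{1,p,q\}$. The dyadic cubes $Q_{j,k}:=2^{-j}(k+[0,1)^d)$, $k\in\Z^d$, of level $j\in\Z$ form the set $\Q_j$. Further, $\Q:=\bigcup_{j\in\Z}\Q_j$, $\Q_+:=\bigcup_{j\ge0}\Q_j$ and $U:=Q_{0,0}$. A cube $Q\in\Q$ has level $j_Q$, side length $\ell(Q)$ and lower corner $x_Q$, and $j_Q^+:=\max\{j_Q,0\}$. By $tQ$ we mean the concentric cube of side length $t\ell(Q)$. With the Hardy-Littlewood maximal operator $M$ we set $M_\varrho g:=(M\abs g^\varrho)^{1/\varrho}$. Sums are replaced by suprema if $q=\infty$. The symbols $\lesssim$ and $\sim$ hide constants that depend only on the parameters and on fixed auxiliary functions. From now on $\R$ is mostly omitted from the names of spaces.

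\section{Preliminaries}\label{sec:prelim}

\subsection{Function Spaces and Wavelets}

We use the quasi-norm $\norm{g\sep\M}:=\sup_{P\in\Q}\abs P^{-\tau}\norm{g\sep L_p(P)}$. For a sequence of measurable functions $(g_j)_{j\ge0}$ let
\begin{align*}
\norm{(g_j)\sep\sn_q}&:=\Big(\sum_{j\ge0}2^{jsq}\norm{g_j\sep\M}^q\Big)^{1/q},\\
\norm{(g_j)\sep\sB_q}&:=\sup_{P\in\Q}\abs P^{-\tau}\Big(\sum_{j\ge j_P^+}2^{jsq}\norm{g_j\sep L_p(P)}^q\Big)^{1/q},\\
\norm{(g_j)\sep\se_q}&:=\sup_{P\in\Q}\abs P^{-\tau}\Big\|\Big(\sum_{j\ge j_P^+}2^{jsq}\abs{g_j}^q\Big)^{1/q}\,\Big|\,L_p(P)\Big\| .
\end{align*}

\begin{defi}
Let $(\varphi_j)_{j\ge0}$ be a smooth dyadic decomposition of unity. The spaces $\mathcal N^s_{u,p,q}$, $B^{s,\tau}_{p,q}$ and $\mathcal E^s_{u,p,q}$ consist of all $f\in\mathcal S'(\R)$ for which $(\mathcal F^{-1}[\varphi_j\mathcal Ff])_{j\ge0}$ has finite quasi-norm in $\sn_q$, $\sB_q$ and $\se_q$, respectively.
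\end{defi}

Here we used the coincidence $\mathcal E^s_{u,p,q}=F^{s,\tau}_{p,q}$ from \cite[Cor.~3.3]{ysy}. Recall also that $\mathcal E^0_{u,p,2}=\M$ for $p>1$; see \cite[Prop.~4.1]{Maz}.

The letter $A$ always stands for one of the three spaces, and $\sa\in\{\sn_q,\sB_q,\se_q\}$ for the corresponding quasi-norm. A family of numbers $a=(a_Q)_{Q\in\Q_+}$ is identified with the step functions $a_j:=\sum_{Q\in\Q_j}\abs{a_Q}\chi_Q$, $j\ge0$. For $l\ge0$ we let $(S_la)_Q:=a_R$ if $j_Q\ge l$, where $R\in\Q_{j_Q-l}$ contains $Q$, and $(S_la)_Q:=0$ otherwise.

\begin{lemma}\label{lem:seq}
Let $a=(a_Q)_{Q\in\Q_+}$.
\begin{enumerate}
\item[(i)] The expression $\norm{\cdot\sep\sa}^\mu$ is monotone, subadditive and lower semicontinuous under coordinatewise convergence.
\item[(ii)] Only cubes with $j_P\le j$ are needed to compute $\norm{a_j\sep\M}$, and
$$
2^{j(s-\frac du)}\abs{a_Q}\le2^{js}\norm{a_j\sep\M}\le\norm{a\sep\sa},\qquad Q\in\Q_j .
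$$
The second inequality is an equality if $a$ lives on level $j$.
\item[(iii)] We have $\sn_\infty=\sB_\infty$, $\se_p=\sB_p$ and $\norm{a\sep\se_q}\le\norm{a\sep\sB_{\min\{p,q\}}}$.
\item[(iv)] Translations by $\Z^d$ are uniformly bounded on $\sa$, and $\norm{S_la\sep\sa}\le2^{l(s+d\tau)}\norm{a\sep\sa}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear. For (ii) note that $\abs P^{-\tau}\norm{a_j\sep L_p(P)}=\abs P^{1/u}\abs{a_Q}$ if $P\subset Q\in\Q_j$. Part (iii) follows from (ii) and Minkowski's inequality. For (iv), cover a translated cube by $2^d$ dyadic cubes of the same size, or enlarge $P$ to its ancestor of level $j_P-l$, respectively.
\end{proof}

Fix an integer $N\ge\abs s+\frac{2d}p+2$. We work with a real-valued tensor product Daubechies system in $C^N(\R)$. It consists of a scaling function $\phi$ with $\sum_k\phi(\cdot-k)=1$ and a set $\Psi$ of $2^d-1$ wavelets which are orthogonal to the space $\mathcal P$ of real polynomials of degree less than $N$. For $Q=Q_{j,k}$ put $\psi_Q:=\psi(2^j\cdot-k)$, and define $\phi_Q$ likewise. We choose $\kappa\ge1$ such that these functions are supported in the closed cube $Q^*:=\overline{\kappa Q}$. Note that $Q\subset R$ implies $Q^*\subset R^*$. Let
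$$
\Lambda_Q(f):=\abs Q^{-1}\sum_{\psi\in\Psi}\abs{\langle f,\psi_Q\rangle},\qquad Q\in\Q_+,
$$
where the term $\abs{\langle f,\phi_Q\rangle}$ is added if $j_Q=0$.

\begin{prop}[{\cite{Saw,Ros,LSUYY}; see also \cite[Sect.~3]{HT}}]\label{prop:wavelets}
Let the Daubechies system be sufficiently smooth, depending on $d,s,u,p,q$. Then every $f\in A$ is the sum of its wavelet series in $\mathcal S'(\R)$, and $\norm{f\sep A}\sim\norm{\Lambda(f)\sep\sa}$. Conversely, every wavelet series with coefficients in $\sa$ converges in $\mathcal S'(\R)$ to an element of $A$ with these coefficients.
\end{prop}

For $f\in L_1^\loc$ the coefficients are ordinary integrals, and the series, summed level by level, converges to $f$ in $L_1^\loc$. So such an $f$ belongs to $A$ if and only if
$$
\norm f:=\norm{\Lambda(f)\sep\sa}<\infty .
$$
We denote by $A_0$ the classical space belonging to $A$. That is, $A_0:=F^s_{p,q}$ if $A=\mathcal E^s_{u,p,q}$, and $A_0:=B^s_{p,q}$ otherwise. Correspondingly, $\norm f_0$ is the quasi-norm of $(2^{js}\Lambda_j(f))_{j\ge0}$ in $L_p(\R,\ell_q)$ or $\ell_q(L_p(\R))$. The wavelets are chosen to be admissible for both $A$ and $A_0$.

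\subsection{Local Oscillations}

Let $[g]_Q:=\abs{Q^*}^{-1}\int_{Q^*}\abs g$. For real-valued $f\in L_1^\loc$ we define $o(f)=(o_Q)_{Q\in\Q_+}$ by
$$
o_Q:=[f]_Q\quad\text{if } j_Q=0,\qquad o_Q:=\min_{\pi\in\mathcal P}[f-\pi]_Q\quad\text{if } j_Q\ge1 .
$$
The next estimate is a dyadic form of one half of the oscillation characterizations in \cite{HWa,HWb}. We include the short proof. Its first step is a discrete relative of the convolution inequality \cite[Thm.~2.4]{HW}.

\begin{prop}\label{prop:osc}
Let $s>\sigma(A)$. Then $A\subset L_1^\loc$, and $\norm{o(f)\sep\sa}\lesssim\norm f$ for all real-valued $f\in A$.
\end{prop}

\begin{proof}
\emph{Step 1.} For $l\ge0$ and $Q\in\Q_j$ put $(T_la)_Q:=2^{-ld}\sum\abs{a_R}$, where the sum runs over all $R\in\Q_{j+l}$ with $R^*\cap Q^*\ne\emptyset$. These $R$ lie in $3\kappa Q$. Choose $0<\varrho\le1$ with $\varrho<p$ and $\sigma_\varrho<s$, and with $\varrho<q$ if $\sa=\se_q$. Then
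$$
(T_la)_Q\le2^{-ld}\Big(\sum\abs{a_R}^\varrho\Big)^{1/\varrho}\lesssim2^{l\sigma_\varrho}M_\varrho(a_{j+l}\chi_{3\kappa P})(x),\qquad x\in Q\subset P\in\Q .
$$
The cube $3\kappa P$ is covered by boundedly many cubes of level $j_P$. Hence the scalar or the vector-valued maximal inequality~\cite{FS} in $L_p$ gives
$$
\norm{T_la\sep\sa}\lesssim2^{-l(s-\sigma_\varrho)}\norm{a\sep\sa}.
$$

\emph{Step 2.} Let $f_i$ be the part of level $i$ of the wavelet series of $f$, and let $\Lambda:=\Lambda(f)$. For $Q\in\Q_j$ and $l\ge0$ we have $[f_{j+l}]_Q\lesssim(T_l\Lambda)_Q$. For $j=0$ this shows that $\sum_if_i$ converges in $L_1^\loc$. For $1\le l\le j$, Taylor's formula yields $\min_{\pi\in\mathcal P}[f_{j-l}-\pi]_Q\lesssim2^{-lN}(S_lT_0\Lambda)_Q$. Therefore
$$
o(f)\lesssim\sum_{l\ge0}T_l\Lambda+\sum_{l\ge1}2^{-lN}S_lT_0\Lambda .
$$
Since $N>s+d\tau$, the claim follows from Step 1 and Lemma~\ref{lem:seq}(i), (iv).
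\end{proof}

\subsection{Polynomials on Dyadic Cubes}

Write $\norm\pi_Q:=\sup_{Q^*}\abs\pi$. By scaling and the equivalence of norms on $\mathcal P$, there is $\gamma=\gamma(d,N,\kappa)\in(0,1)$ such that for all $\pi\in\mathcal P$ and $Q\in\Q$
\begin{gather}
\gamma\norm\pi_Q\le[\pi]_Q,\qquad \gamma\,\ell(Q)\norm{\nabla\pi}_Q\le\norm\pi_Q,\label{eq:markov}\\
\abs{\{x\in Q:\abs{\pi(x)}\ge\gamma\norm\pi_Q\}}\ge\gamma\abs Q .\label{eq:large}
\end{gather}
For \eqref{eq:large} note that $\sup_Q\abs\pi\sim\norm\pi_Q$ and apply the gradient bound near a point of maximum. We say that $\pi\ne0$ \emph{drops on} $Q$ if $\inf_{Q^*}\abs\pi\le\frac34\norm\pi_Q$.

\begin{lemma}\label{lem:poly}
Let $\pi\in\mathcal P\setminus\{0\}$. If $\pi$ drops on $Q$, then $\norm\pi_Q\le C\ell(Q)\norm{\nabla\pi}_Q$. Moreover, for $P\in\Q_J$ and $j\ge J$ there are at most $C2^{(j-J)(d-1)}$ cubes $Q\in\Q_j$ in $P$ on which $\pi$ drops. Here $C=C(d,N,\kappa)$.
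\end{lemma}

\begin{proof}
The first claim follows from the mean value theorem. Consequently, if $\pi$ drops on $Q\in\Q_j$, then $\norm{\partial_i\pi}_Q\gtrsim2^j\norm\pi_Q$ for some $i$. By \eqref{eq:large}, applied to $\partial_i\pi$, a subset of $Q$ of measure at least $\gamma\abs Q$ is contained in
$$
W_i:=\{x:\abs{\partial_i\pi(x)}\ge c\,2^j\abs{\pi(x)}\},\qquad c=c(d,N,\kappa)>0 .
$$
On almost every line parallel to the $i$-th axis, $\pi$ is a non-zero polynomial in one variable $t$. Its logarithmic derivative is $\sum_\nu(t-z_\nu)^{-1}$ with fewer than $N$ complex zeros $z_\nu$. So every point of $W_i$ on this line is within distance $N2^{-j}/c$ of some $\operatorname{Re}z_\nu$. Fubini's theorem gives $\abs{W_i\cap P}\lesssim2^{-j}2^{-J(d-1)}$. Summing over $i$ and dividing by $\gamma2^{-jd}$ completes the proof.
\end{proof}

\section{Bounds for the Truncation Operator}\label{sec:main}

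\subsection{Reduction to Test Functions and to the Case $u=p$}\label{sec:reduction}

Let $\T$ be the set of real-valued, compactly supported $C^N$-functions. For $f\in\T$ we have $\Lambda_Q(f)=O(2^{-j_QN})$, so that $\T\subset A\cap A_0$. Consider the inequalities
\begin{align}
\norm{\,\abs f\,}&\lesssim\norm f\qquad\text{for all } f\in\T,\tag{T}\label{T}\\
\norm{\,\abs f\,}_0&\lesssim\norm f_0\qquad\text{for all } f\in\T.\tag{T$_0$}\label{T0}
\end{align}

\begin{prop}\label{prop:transfer}
Condition (ii) of Theorem~\ref{thm:main} implies \eqref{T}, and \eqref{T} implies \eqref{T0}.
\end{prop}

\begin{proof}
\emph{Step 1.} If \eqref{T} fails, there are $f_n\in\T$ with $\norm{f_n}\le2^{-n}$ and $\norm{\,\abs{f_n}\,}\ge n$. Choose $y_n\in\Z^d$ such that no $Q^*$ with $Q\in\Q_+$ meets the supports of two of the functions $f_n(\cdot-y_n)$. Let $f$ be their sum. By Lemma~\ref{lem:seq}(i), (iv) we have $\norm f<\infty$ and $\norm{\,\abs f\,}\gtrsim n$ for every $n$. So (ii) fails.

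\emph{Step 2.} Assume \eqref{T} and let $f\in\T$. After an integer translation, all $Q\in\Q_+$ with $Q^*\cap\supp f\ne\emptyset$ lie in $[0,H)^d$, where $H$ is a power of $2$. For another power $K$ of $2$ put
$$
F:=\sum_{z\in\{0,\dots,K-1\}^d}f(\cdot-Hz)\in\T .
$$
Then $\Lambda(F)$ and $\Lambda(\abs F)$ consist of $K^d$ disjoint copies of $\Lambda(f)$ and $\Lambda(\abs f)$. A dyadic cube $P$ with $\ell(P)<H$ meets at most one copy. If $\ell(P)\ge H$, then $P$ contains $n\le\min\{K^d,\abs PH^{-d}\}$ copies and is disjoint from the others. In this case
$$
\abs P^{-\tau}n^{1/p}\le H^{-d\tau}n^{1/u}\le H^{-d\tau}K^{d/u},
$$
with equality for $P=[0,KH)^d$. For each of the three scales it follows that
$$
H^{-d\tau}K^{d/u}\norm{\,\abs f\,}_0\le\norm{\,\abs F\,}\lesssim\norm F\lesssim\norm f+H^{-d\tau}K^{d/u}\norm f_0 .
$$
The constants do not depend on $f$, $H$ or $K$. Letting $K\to\infty$ we obtain \eqref{T0}.
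\end{proof}

\subsection{Upper Bounds}\label{sec:upper}

Put $\beta:=1+\min\{\frac1p,\frac du\}$. The aim of this subsection is the following estimate.

\begin{prop}\label{prop:upper}
Let $0<s<\beta$. Then $\norm{\,\abs f\,}\lesssim\norm{o(f)\sep\sa}$ for all real-valued $f\in L_1^\loc$.
\end{prop}

We fix $f$ and write $o:=o(f)$ and $m_Q:=[f]_Q$. For $j_Q\ge1$ we choose $\pi_Q\in\mathcal P$ with $[f-\pi_Q]_Q=o_Q$. Let $\varepsilon:=\gamma^2/(32\kappa^d)$. If $o_Q<\varepsilon m_Q$, then $j_Q\ge1$, and \eqref{eq:markov} gives
\begin{equation}\label{eq:size}
\tfrac12m_Q\le\norm{\pi_Q}_Q\le\tfrac3{2\gamma}\,m_Q .
\end{equation}

\begin{defi}
A cube $Q\in\Q_+$ is called \emph{critical} if
$$
o_Q<\varepsilon m_Q\qquad\text{and}\qquad\inf_{Q^*}\abs{\pi_Q}\le\tfrac12\norm{\pi_Q}_Q .
$$
We put $c_Q:=m_Q$ for critical cubes and $c_Q:=0$ otherwise.
\end{defi}

Only these cubes cause difficulties, because
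\begin{equation}\label{eq:split}
\Lambda_Q(\abs f)\lesssim o_Q+c_Q,\qquad Q\in\Q_+ .
\end{equation}
Indeed, we always have $\Lambda_Q(\abs f)\lesssim m_Q$, which suffices if $Q$ is critical or $o_Q\ge\varepsilon m_Q$. In the remaining case $\pi_Q$ has no zero in $Q^*$. Then $\abs{\pi_Q}$ is a polynomial on $Q^*$, and the vanishing moments yield $\Lambda_Q(\abs f)\lesssim[\,\abs f-\abs{\pi_Q}\,]_Q\le o_Q$.

Let $h\in\N$ be a large number, to be fixed later. For $Q\in\Q_j$ let $\widehat Q$ be the cube of level $\max\{j-h,0\}$ containing $Q$. A critical cube $Q$ is called a \emph{root} if
\begin{equation}\label{eq:root}
m_Q\le\varepsilon^{-1}2^{hd}\,o_{\widehat Q},
\end{equation}
and a \emph{successor} otherwise. Accordingly we split $c=r+v$, where $r$ lives on the roots and $v$ on the successors. If $Q\in\Q_j$ and $Q\subset Q_0\in\Q_0$, then $m_Q\le2^{jd}m_{Q_0}$, and in particular
\begin{equation}\label{eq:crude}
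c_Q\le\varepsilon^{-1}2^{jd}\,o_{Q_0}.
\end{equation}
Hence $v_j=0$ for $j\le h$.

\begin{lemma}\label{lem:contraction}
There are $h_0$ and $C$, independent of $f$ and $h$, such that for $j>h\ge h_0$
\begin{align}
\norm{v_j\sep L_p(P)}&\le C\,2^{-h(1+\frac1p)}\norm{c_{j-h}\sep L_p(P)}\qquad\text{if } j_P\le j-h,\label{eq:contr1}\\
\norm{v_j\sep\M}&\le C\,2^{-h\beta}\norm{c_{j-h}\sep\M}.\label{eq:contr2}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1 (One successor).} Let $Q\in\Q_j$ be a successor and $R:=\widehat Q\in\Q_{j-h}$. Since \eqref{eq:root} fails, we have $[f-\pi_R]_Q\le2^{hd}o_R<\varepsilon m_Q$. Thus \eqref{eq:markov} and \eqref{eq:size} give
$$
\norm{\pi_Q-\pi_R}_Q\le2\varepsilon\gamma^{-1}m_Q\le\tfrac18\norm{\pi_Q}_Q .
$$
So $\norm{\pi_R}_Q\ge\frac78\norm{\pi_Q}_Q>0$ and $\inf_{Q^*}\abs{\pi_R}\le\frac58\norm{\pi_Q}_Q$. This shows that $\pi_R$ drops on $Q$. By \eqref{eq:size}, Lemma~\ref{lem:poly} and \eqref{eq:markov},
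$$
m_Q\lesssim\norm{\pi_R}_Q\lesssim\ell(Q)\norm{\nabla\pi_R}_R\lesssim2^{-h}\norm{\pi_R}_R .
$$
For large $h$ we conclude that $\inf_{R^*}\abs{\pi_R}\le\norm{\pi_R}_Q\le\frac12\norm{\pi_R}_R$. Moreover, $o_R<\varepsilon2^{-hd}m_Q\le\varepsilon m_R$. Hence $R$ is critical, and \eqref{eq:size} for $R$ yields
$$
v_Q\lesssim2^{-h}c_R .
$$

\emph{Step 2 (Counting).} Let $R\in\Q_{j-h}$, and let $P\subset R$ be of level $J\le j$. By Step 1, the single polynomial $\pi_R$ drops on every successor of level $j$ in $P$. By Lemma~\ref{lem:poly} these successors cover a set of measure $\lesssim2^{-(j-J)}\abs P$. Therefore
$$
\norm{v_j\sep L_p(P)}\lesssim2^{-h}\,2^{-(j-J)/p}\abs P^{1/p}c_R .
$$
Taking $P=R$ and summing the $p$-th powers over $R$ we get \eqref{eq:contr1}. For $j-h<J\le j$ we get
$$
\abs P^{-\tau}\norm{v_j\sep L_p(P)}\lesssim2^{-h}\,2^{-(j-J)/p}\,2^{-(J-j+h)d/u}\abs R^{1/u}c_R\le2^{-h\beta}\norm{c_{j-h}\sep\M}.
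$$
Together with \eqref{eq:contr1} and Lemma~\ref{lem:seq}(ii) this proves \eqref{eq:contr2}.
\end{proof}

For the scale $\mathcal E$ we need a second observation. The use of the sets $E_Q$ below follows Frazier and Jawerth~\cite{FJ}.

\begin{lemma}\label{lem:indep}
Let $s>0$, $0<t<\infty$ and $a\in\{c,r\}$. Then $\norm{a\sep\se_t}\sim\norm{a\sep\se_\infty}$.
\end{lemma}

\begin{proof}
Let $Q$ be critical. By \eqref{eq:large} and \eqref{eq:size} we have $\abs{\pi_Q}\ge\gamma m_Q/2$ on a subset of $Q$ of measure at least $\gamma\abs Q$. By Chebyshev's inequality, $\abs{f-\pi_Q}>\gamma m_Q/4$ holds in $Q$ on a set of measure at most $4\kappa^d\varepsilon\gamma^{-1}\abs Q\le\gamma\abs Q/2$. So there is $E_Q\subset Q$ with
$$
\abs{E_Q}\ge\tfrac\gamma2\abs Q\qquad\text{and}\qquad\tfrac\gamma4m_Q\le\abs f\le\tfrac2\gamma m_Q\quad\text{on } E_Q .
$$
Fix $P\in\Q$. For $j\ge j_P^+$ let $\widetilde a_j:=\sum a_Q\chi_{E_Q}$, summed over all critical $Q\in\Q_j$ in $P$. Then $a_j\chi_P\lesssim M_\varrho\widetilde a_j$, where we take $0<\varrho<\min\{p,t\}$. Every non-zero value $\widetilde a_j(x)$ is comparable to $\abs{f(x)}$. As $s>0$, summing a geometric series gives
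$$
\Big(\sum_{j\ge j_P^+}2^{jst}\,\widetilde a_j(x)^t\Big)^{1/t}\lesssim\sup_{j\ge j_P^+}2^{js}\,\widetilde a_j(x)\le\chi_P(x)\sup_{j\ge j_P^+}2^{js}a_j(x).
$$
The vector-valued maximal inequality now shows $\norm{a\sep\se_t}\lesssim\norm{a\sep\se_\infty}$. The converse is trivial.
\end{proof}

\begin{proof}[Proof (of Proposition~\ref{prop:upper})]
We may assume $\norm{o\sep\sa}<\infty$. By \eqref{eq:root} we have $r\le\varepsilon^{-1}2^{hd}\sum_{l=0}^hS_lo$. Thus $\norm{r\sep\sa}\le C_h\norm{o\sep\sa}$. In view of \eqref{eq:split}, it remains to show that
\begin{equation}\label{eq:goal}
\norm{c\sep\sa}\lesssim\norm{r\sep\sa}
\end{equation}
for some $h$ which does not depend on $f$.

\emph{Step 1 (The cases $\sn_q$ and $\sB_q$).} Here $q$ is arbitrary, and we only use that $\norm{o_0\sep\M}<\infty$. Let $c^n$ and $v^n$ be the restrictions of $c$ and $v$ to the levels $j\le n$. By \eqref{eq:crude}, $\norm{c^n\sep\sa}$ is finite. From \eqref{eq:contr2} we get
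$$
\norm{v^n\sep\sn_q}\lesssim2^{-h(\beta-s)}\norm{c^n\sep\sn_q}.
$$
For $\sB_q$ fix $P\in\Q$. To the levels $j\ge j_P+h$ we apply \eqref{eq:contr1}. There remain at most $h$ levels $j\ge j_P^+$, and for each of them \eqref{eq:contr2} and Lemma~\ref{lem:seq}(ii) give
$$
2^{js}\abs P^{-\tau}\norm{v^n_j\sep L_p(P)}\lesssim2^{-h(\beta-s)}\norm{c^n\sep\sB_q}.
$$
Hence $\norm{v^n\sep\sB_q}\lesssim(1+h)^{1/q}\,2^{-h(\beta-s)}\norm{c^n\sep\sB_q}$. Since $s<\beta$, in both cases we can fix $h\ge h_0$ such that
$$
\norm{c^n\sep\sa}^\mu\le\norm{r\sep\sa}^\mu+\norm{v^n\sep\sa}^\mu\le\norm{r\sep\sa}^\mu+\tfrac12\norm{c^n\sep\sa}^\mu .
$$
We absorb the last term and let $n\to\infty$. This gives \eqref{eq:goal}.

\emph{Step 2 (The case $\se_q$).} By Lemma~\ref{lem:indep}, the identity $\se_p=\sB_p$ and Step 1,
\[
\norm{c\sep\se_q}\sim\norm{c\sep\sB_p}\lesssim\norm{r\sep\sB_p}\sim\norm{r\sep\se_q}.\qedhere
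\]
\end{proof}

\subsection{Lower Bounds}\label{sec:lower}

We fix $\psi\in\Psi$. First we record that the two basic singularities of $\abs f$, a small bump and a kink, are visible to the wavelets.

\begin{lemma}\label{lem:visible}
\begin{enumerate}
\item[(i)] There are $k^0\in\Z^d$ and $l_0\in\N$ with the following property. If $Q\in\Q_j$, $0\le i\le j-l_0$ and $x_Q\in2^{-i}\Z^d$, then $R:=x_Q+Q_{i,k^0}$ satisfies $\Lambda_R(\abs{\psi_Q})\gtrsim2^{-(j-i)d}$.
\item[(ii)] There is $l_1\in\N$ with the following property. If $f(x)=\alpha x_1$ on $[-2^{-\nu},2^{-\nu}]^d$, $\nu\in\N_0$, and $j\ge\nu+l_1$, then $\Lambda_j(\abs f)\gtrsim\abs\alpha2^{-j}$ on a subset $V_j$ of this cube with $\abs{V_j}\gtrsim2^{-j}2^{-\nu(d-1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that all wavelets vanish on $\Z^d$. The wavelet series of $f\in\T$ converges uniformly, so it would give $f(0)=\sum_{Q\in\Q_0}\langle f,\phi_Q\rangle\phi_Q(0)$. This implies $\abs{f(0)}\lesssim\norm{f\sep L_1}$, which is absurd. Hence $\psi^0(-k^0)\ne0$ for some $\psi^0\in\Psi$ and $k^0\in\Z^d$. If $l_0$ is large, $\psi^0_R$ has constant sign on $Q^*$ and is bounded away from zero there. This proves (i).

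For $\psi^1\in\Psi$ and $Q=Q_{j,k}$ we have $\abs Q^{-1}\langle\abs{x_1},\psi^1_Q\rangle=2^{-j}\int\abs{y_1+k_1}\psi^1(y)\,\mathrm dy$. If all these integrals were zero, $\abs{x_1}$ would be a locally finite combination of the $\phi_Q$, and hence differentiable. So one of them is non-zero. For (ii) take all $Q\in\Q_j$ with this value of $k_1$ and $Q^*\subset[-2^{-\nu},2^{-\nu}]^d$.
\end{proof}

\begin{lemma}\label{lem:Lp}
\begin{enumerate}
\item[(i)] If \eqref{T0} holds, then $\norm{f\sep L_1}\lesssim\norm f_0$ for all $f\in\T$ supported in $U^*$.
\item[(ii)] If $s=0$ and \eqref{T} holds, then $\norm f\lesssim\norm{f\sep\M}$ and $\norm f_0\lesssim\norm{f\sep L_p}$ for all $f\in\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) write $\int\abs f=\sum_{Q\in\Q_0}\langle\abs f,\phi_Q\rangle$. Only boundedly many terms are non-zero, and each is at most $\norm{\,\abs f\,}_0$.

For (ii) let $g\ge0$ be continuous with compact support, and put $f_j:=\sum_{Q\in\Q_j}(\inf_Qg)\,\psi_Q\in\T$. By Lemma~\ref{lem:seq}(ii) we have $\norm{f_j}\le\norm{g\sep\M}$. The periodic function $\Theta:=\sum_k\psi(\cdot-k)$ is non-zero, since $\langle\Theta,\psi\rangle=1$. Moreover, $f_j-g\,\Theta(2^j\cdot)\to0$ uniformly. Hence $\Lambda_Q(\abs{f_j})\to\theta\Lambda_Q(g)$ for all $Q$, where $\theta:=\int_U\abs\Theta>0$. Now \eqref{T} and Lemma~\ref{lem:seq}(i) yield $\norm g\lesssim\norm{g\sep\M}$. Apply this to the positive and the negative part of $f$. The second inequality follows from \eqref{T0} in the same way.
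\end{proof}

We turn to small smoothness. Steps 1 and 3 below use test functions of the kind familiar from the embeddings into $L_1^\loc$; see~\cite{SiTr}. Step 2 is the dilation argument of \cite{SchVy} and \cite[Prop.~3.5]{HW}. The idea in Step 4 of spreading sparse bumps over many levels is borrowed from Christ and Seeger~\cite{ChSe}.

\begin{prop}\label{prop:lower1}
If \eqref{T} holds, then either $s>\sigma(A)$, or $A$ is one of the three exceptional spaces in Theorem~\ref{thm:main}(iii).
\end{prop}

\begin{proof}
By Proposition~\ref{prop:transfer} we may use \eqref{T0}.

\emph{Step 1 ($s\ge\sigma_p$).} Lemma~\ref{lem:Lp}(i) with $f=\psi_{Q_{j,0}}$ gives $2^{-jd}\lesssim2^{j(s-d/p)}$. Next let $w_j:=\sum\psi_Q$, summed over all $Q\in\Q_j$ in $U$. Since $\norm{w_j\sep L_2}=1$ and $\norm{w_j\sep L_\infty}\lesssim1$, we get $1\lesssim\norm{w_j\sep L_1}\lesssim2^{js}$. Letting $j\to\infty$ in both estimates shows $s\ge\sigma_p$.

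\emph{Step 2 ($p\le1$ and $s=\sigma_p$ is impossible).} Now $s+d=\frac dp$. The dilated wavelet $f:=\psi(2^j\cdot)$ has $\norm f_0=2^{-jd}$. By Lemma~\ref{lem:visible}(i), with $R_i:=Q_{i,k^0}$,
$$
2^{is}\Lambda_i(\abs f)\gtrsim2^{-jd}\,2^{id/p}\chi_{R_i},\qquad0\le i\le j-l_0 .
$$
For $A_0=B^s_{p,q}$ this gives $\norm{\,\abs f\,}_0\gtrsim2^{-jd}(j-l_0)^{1/q}$. For $A_0=F^s_{p,q}$ we use $\sup_i2^{id}\chi_{R_i}\ge\frac12\sum_i2^{id}\chi_{R_i}$ and obtain $\norm{\,\abs f\,}_0\gtrsim2^{-jd}(j-l_0)^{1/p}$. Only $A_0=B^s_{p,\infty}$ is left. In that case take $L$ cubes $Q\subset U$ of different levels with pairwise disjoint $Q^*$, and let $f:=\sum_Q\abs Q^{-1}\psi_Q$. Then $\norm f_0=1$ and $\norm{f\sep L_1}\sim L$, contradicting Lemma~\ref{lem:Lp}(i).

\emph{Step 3 ($p>1$ and $s=0$).} By Lemma~\ref{lem:Lp},
\begin{equation}\label{eq:sandwich}
\norm{f\sep L_1}\lesssim\norm f_0\lesssim\norm{f\sep L_p}\qquad\text{for } f\in\T\text{ with }\supp f\subset U^* .
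\end{equation}
For $f:=w_1+\dots+w_L$ we have $\norm f_0=L^{1/q}$. The square function description of $L_t$ by wavelets \cite[Ch.~6]{Mey} gives $\norm{f\sep L_t}\sim L^{1/2}$ for $1<t<\infty$. By H\"older's inequality this extends to $t=1$. So \eqref{eq:sandwich} forces $q=2$, which settles the scale $\mathcal E$.

Let $A_0=B^0_{p,2}$. Split $U$ into $L=2^{nd}$ dyadic cubes $U_i$ of equal size. Choose different levels $j_i$ so large that the cubes $Q\in\Q_{j_i}$ with $Q^*\subset U_i$ cover at least half of $U_i$. Let $f$ be the sum of all the corresponding $\psi_Q$. Then $\norm{f\sep L_\infty}\lesssim1\sim\norm{f\sep L_2}$, so both outer terms in \eqref{eq:sandwich} are comparable to $1$. As $\norm f_0\sim L^{1/2-1/p}$, we obtain $p=2$.

Finally, let $A=\mathcal N^0_{u,2,2}$ with $u>2$. Then $f:=\sum_{j=1}^L2^{jd/u}\psi(2^j\cdot)$ satisfies $\norm f=L^{1/2}$ and $\abs{f(x)}\lesssim\abs x^{-d/u}$. Since $\abs\cdot^{-d/u}\in\mathcal M^u_2$, this contradicts Lemma~\ref{lem:Lp}(ii).

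\emph{Step 4 ($A_0=F^s_{p,q}$ and $\sigma_p<s\le\sigma_q$ is impossible).} In this case $s>0$ and $q<\min\{1,p\}$. Fix $\omega\ge1$ such that the open ball $B(0,\omega)$ contains $U^*$ and $Q_{0,k^0}^*$, and fix $l_2\in\N$ with $\omega2^{-l_2}\le\frac12$. Let $n>l_0+l_2$ be large and put
$$
L:=\big\lfloor\tfrac12(2\kappa)^{-d}\,2^{nd}\big\rfloor,\qquad j_i:=i(n+G),\quad i=1,\dots,L .
$$
Here $G\in\N$ satisfies $2^G\ge4\omega$ and will be enlarged below. For $R\in\Q_{j_i}$ let $R^\flat\in\Q_{j_i+n}$ be the cube with lower corner $x_R$. Inductively, let $\mathcal G_i$ consist of all $R\in\Q_{j_i}$ in $U$ for which $B(x_R,\omega2^{-j_i})$ is disjoint from $(S^\flat)^*$ for all $S\in\mathcal G_1\cup\dots\cup\mathcal G_{i-1}$. Every rejected cube lies in one of the cubes $2(S^\flat)^*$, whose total measure is at most $L(2\kappa)^d2^{-nd}\le\frac12$. Thus $\#\mathcal G_i\ge\frac122^{j_id}$. Define
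$$
f:=\sum_{i=1}^L2^{-(j_i+n)s}\sum_{R\in\mathcal G_i}\psi_{R^\flat}\in\T .
$$
For fixed $i$ the balls $B(x_R,2^{-j_i-1})\supset(R^\flat)^*$ are disjoint. So all the cubes $(R^\flat)^*$ are pairwise disjoint, and consequently $\norm f_0\le1$.

Let $R\in\mathcal G_i$, $l_2\le l\le n-l_0$ and $Q:=x_R+Q_{j_i+l,k^0}$. Then $Q^*\subset B(x_R,2^{-j_i-1})$. Hence, on $Q^*$, all terms of $f$ from the generations $1,\dots,i$ vanish except the one belonging to $R$. The later generations are bounded by $C2^{-(j_i+n+G)s}$. If $G$ is large enough, depending on $n$, Lemma~\ref{lem:visible}(i) therefore gives
$$
2^{(j_i+l)s}\Lambda_Q(\abs f)\gtrsim2^{-(n-l)(s+d)}
$$
with a constant independent of $n$. These cubes $Q$ are different from each other and lie in a fixed ball. Since $q<p$, H\"older's inequality yields
\begin{align*}
\norm{\,\abs f\,}_0^q&\gtrsim\sum_{i=1}^L\sum_{l=l_2}^{n-l_0}2^{-ld}\,2^{-(n-l)(s+d)q}\\
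&=L\,2^{-nd}\sum_{l=l_2}^{n-l_0}2^{(n-l)(\sigma_q-s)q}\gtrsim n-l_0-l_2 .
\end{align*}
For $n\to\infty$ this contradicts \eqref{T0}.
\end{proof}

For large smoothness the basic example is a function that is linear near the origin, as in \cite{BouMey,Os,Ho21}. In the limiting cases we superpose its dilates.

\begin{prop}\label{prop:lower2}
If \eqref{T} holds, then $s<1+\min\{\frac1p,\frac du\}$.
\end{prop}

\begin{proof}
\emph{Step 1 (Preparations).} Choose a real-valued $g\in C_0^\infty(\R)$ with $g(x)=x_1$ on $[-1,1]^d$ which is orthogonal to $\mathcal P$. The latter is achieved by a correction away from that cube. Let $g_\nu:=g(2^\nu\cdot)$, $\nu\in\N_0$. We use the moments of the wavelets if $j>\nu$ and those of $g$ if $j\le\nu$. By Taylor's formula, $\Lambda_j(g_\nu)\lesssim2^{-\abs{j-\nu}N}$, and this function is supported in $B(0,C2^{-\min\{j,\nu\}})$. By the choice of $N$,
\begin{equation}\label{eq:gnu}
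2^{js}\norm{\Lambda_j(g_\nu)\sep L_p}\lesssim2^{\nu(s-\frac dp)}\,2^{-\abs{j-\nu}(1+\frac dp)},\qquad j,\nu\in\N_0 .
\end{equation}

\emph{Step 2 ($s<1+\frac1p$).} Lemma~\ref{lem:visible}(ii) gives $2^{js}\norm{\Lambda_j(\abs g)\sep L_p}\gtrsim2^{j(s-1-1/p)}$ for $j\ge l_1$. So \eqref{T0} implies $s\le1+\frac1p$. Suppose that $s=1+\frac1p$. Then $\abs g\notin B^s_{p,q}$ for $q<\infty$. Also $\abs g\notin F^s_{p,\infty}$, because $\sup_j2^j\chi_{V_j}\ge\frac12\sum_j2^j\chi_{V_j}$ is not integrable. In the remaining case $A_0=B^s_{p,\infty}$ let
$$
f:=\sum_{\nu=1}^L2^{-\nu(s-\frac dp)}g_\nu(\cdot-y_\nu),
$$
where the points $y_\nu\in\Z^d$ are far apart. By \eqref{eq:gnu} we have $\norm f_0\lesssim1$. Near $y_\nu$ the function $f$ is linear with slope $2^{\nu(d-1)/p}$. Hence, for $j\ge L+l_1$,
$$
2^{jsp}\norm{\Lambda_j(\abs f)\sep L_p}^p\gtrsim\sum_{\nu=1}^L2^{j(p+1)}\,2^{\nu(d-1)}\,2^{-jp}\,2^{-j}2^{-\nu(d-1)}=L .
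$$
This contradicts \eqref{T0}.

\emph{Step 3 ($s<1+\frac du$).} By Step 2 we may assume $p<u$, that is, $\tau>0$. Lemmas~\ref{lem:visible}(ii) and \ref{lem:seq}(ii) give $2^{js}\norm{\Lambda_j(\abs g)\sep\M}\gtrsim2^{j(s-1-d/u)}$ for $j\ge l_1$. So $s\le1+\frac du$, and equality is impossible for $\sa=\sn_q$ with $q<\infty$. In the other cases suppose $s=1+\frac du$ and let $f:=\sum_{\nu=1}^L2^{-\nu}g_\nu$. Near the origin $f(x)=Lx_1$, so the same lemmas give $\norm{\,\abs f\,}\gtrsim L$. On the other hand, $s-1-\frac dp=-d\tau$, and \eqref{eq:gnu} implies $2^{js}\norm{\Lambda_j(f)\sep L_p}\lesssim2^{-jd\tau}$. For every $0<t\le\infty$ it follows that
$$
\norm{\Lambda(f)\sep\sB_t}\lesssim\sup_{J\in\Z}2^{Jd\tau}\Big(\sum_{j\ge\max\{J,0\}}2^{-jd\tau t}\Big)^{1/t}\lesssim1 .
$$
By Lemma~\ref{lem:seq}(iii) we conclude $\norm f\lesssim1$, which contradicts \eqref{T}.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}\label{sec:proofs}

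Clearly (i) implies (ii). If (ii) holds, then Proposition~\ref{prop:transfer} gives \eqref{T}, and (iii) follows from Propositions~\ref{prop:lower1} and~\ref{prop:lower2}. Now assume (iii). Under \eqref{eq:range}, Propositions~\ref{prop:osc} and~\ref{prop:upper} show that $A\subset L_1^\loc$ and
$$
\norm{\,\abs f\,}\lesssim\norm{o(f)\sep\sa}\lesssim\norm f
$$
for all real-valued $f\in A$. The exceptional spaces are $\mathcal E^0_{u,p,2}=\M$, $B^{0,\tau}_{2,2}=\mathcal E^0_{u,2,2}=\mathcal M^u_2$ and $\mathcal N^0_{2,2,2}=L_2$, for which (i) is obvious. This proves Theorem~\ref{thm:main}. Corollary~\ref{cor:main} is the case $u=p$, in which $\min\{\frac1p,\frac du\}=\frac1p$. \qed

\section{Truncations at Arbitrary Heights}\label{sec:heights}

In applications one often cuts a function at a height $t\ne0$. Since $A$ contains no non-zero constants, this is not covered by Theorem~\ref{thm:main}. Let
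$$
\Phi_t(y):=\abs{y-t}-\abs t,\qquad y,t\in\mathbb R .
$$
For example, $\min\{f,t\}=\frac12(f-\Phi_t(f))$ if $t\ge0$. The passage from the $\Phi_t$ to general outer functions by superposition is a classical device; cf.~\cite[Ch.~5]{RS}.

\begin{theorem}
Let $A$ be as in Theorem~\ref{thm:main}, assume \eqref{eq:range}, and let $f\in A$ be real-valued.
\begin{enumerate}
\item[(i)] We have $\norm{\Phi_t(f)\sep A}\lesssim\norm{f\sep A}$ uniformly in $t\in\mathbb R$.
\item[(ii)] Let $p,q\ge1$. If $\Phi\colon\mathbb R\to\mathbb R$ is Lipschitz continuous, $\Phi(0)=0$ and $\Phi''$ is a finite measure, then
$$
\norm{\Phi(f)\sep A}\lesssim\big(\norm{\Phi'\sep L_\infty(\mathbb R)}+\abs{\Phi''}(\mathbb R)\big)\norm{f\sep A}.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1.} On the levels $j\ge1$ we define $m_Q$, $\pi_Q$ and the critical cubes with respect to $f-t$. The numbers $o_Q$ do not change on these levels. On level $0$ we keep $o_Q=[f]_Q$ and declare no cube critical. Then $\Lambda_Q(\Phi_t(f))\lesssim o_Q+c_Q$. For $j_Q\ge1$ this is \eqref{eq:split}, since the wavelets annihilate constants. For $j_Q=0$ it follows from $\abs{\Phi_t(f)}\le\abs f$.

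In the rest of Section~\ref{sec:upper}, level $0$ enters only through \eqref{eq:crude}. This estimate remains true. Indeed, if $Q\in\Q_j$ is critical and $Q\subset Q_0\in\Q_0$, then \eqref{eq:size} and \eqref{eq:markov} give
\begin{align*}
m_Q&\le2\norm{\pi_Q}_Q\le4\Big(\sup_{Q^*}\abs{\pi_Q}-\inf_{Q^*}\abs{\pi_Q}\Big)\le8\norm{\pi_Q+t}_Q\\
&\le8\gamma^{-1}\big(o_Q+[f]_Q\big)\le16\gamma^{-1}[f]_Q\le\varepsilon^{-1}2^{jd}\,o_{Q_0}.
\end{align*}
So the proof of Proposition~\ref{prop:upper} yields $\norm{\Phi_t(f)}\lesssim\norm{o(f)\sep\sa}$ uniformly in $t$. Now (i) follows from Proposition~\ref{prop:osc}.

\emph{Step 2.} We have $\Phi(y)=\alpha y+\frac12\int\Phi_t(y)\,\mathrm d\Phi''(t)$, where $\alpha$ is the mean of the limits of $\Phi'$ at $\pm\infty$. By Fubini's theorem,
$$
\Lambda_Q(\Phi(f))\le\abs\alpha\Lambda_Q(f)+\frac12\int\Lambda_Q(\Phi_t(f))\,\mathrm d\abs{\Phi''}(t).
$$
As $p,q\ge1$, Minkowski's inequality and (i) prove (ii).
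\end{proof}

\end{document}
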